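\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PMapcbar}[1]{\overline{\PMap_c(#1)}}

\title{Uncountable homology of big mapping class groups via chains of walls}
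\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Palmer and Wu on the uncountable integral homology of big mapping class groups. They concern the Torelli group and the closure of the compactly-supported mapping class group of any infinite-type surface, and the full mapping class group of certain surfaces of finite genus. The existing proof depends on a theorem of Domat, and through it on projection complexes. We use instead a counting lemma for chains of walls and one trace computation in $\mathrm{SL}_2(\bR)$. The argument is the same in every genus, needs no branched covers and produces explicit homology classes.
\end{abstract}
\maketitle

\section*{Introduction}

On a surface of infinite type one may multiply together infinitely many Dehn twists. Domat \cite{Domat} discovered that such products can survive in the abelianisation when their exponents are unbounded. Together with Dickmann, he deduced that the mapping class group of the Loch Ness monster surface has uncountable abelianisation, and Malestein and Tao \cite{MT} carried this over to $\bR^2 \sm \bN$ using a branched cover. Palmer and Wu \cite{PW} then obtained uncountable homology in every positive degree.

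These results, like the later applications in \cite{BDR}, rest on Domat's quasimorphisms. Their construction uses subsurface projections, the Behrstock inequality \cite{Behrstock}, the projection complexes of \cite{BBF15} and the quasimorphisms associated to WWPD elements in \cite{BBF16}. The proof in \cite{PW} also uses perfectness of compact mapping class groups in genus at least three, a separate pseudo-Anosov construction in lower genus, and branched covers. In this paper we prove the uncountability theorems of \cite{PW}, in full, with none of these tools. We assume only the classical facts about surfaces recalled in \S\ref{s:surfaces} and \S\ref{s:twisting}.

Several of the ideas come from earlier work. The plan of building one quasimorphism for each curve, with a common bound on the defects, is Domat's, as is the use of curves that cross all of their other translates. Adding a basepoint is the trick of Dickmann and Domat \cite[Appendix]{Domat}. Filling in ends is used in \cite{MT,PW}, and we reach higher degrees through an abelian subgroup as in \cite{PW}. Our counting lemma belongs to the family started by Brooks \cite{Brooks} and Epstein--Fujiwara \cite{EF}; see \cite{FFT,BFL} for versions that count half-spaces in cube complexes. Measuring distance by chains of thick walls, and gluing such chains, is an idea from \cite{PSZ,PZ}. The twist function is modelled on Minsky's \cite{Minsky}, the inequality in Lemma~\ref{lem:trace} is classical (see \cite[\S 11.6]{Beardon}), and Lemma~\ref{lem:twist}(b) plays the role of the Behrstock inequality. Our contribution is to obtain the quasimorphisms directly from these last ingredients, without constructing a hyperbolic space for the group to act on.

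\subsection*{Uncountable homology.}

Write $\PMapcbar{S}$ for the closure in $\Map(S)$ of the subgroup of compactly-supported classes, and $\cT(S)$ for the Torelli group, consisting of the classes that act trivially on $H_1(S)$. Let $\fc$ be the cardinality of $\bR$ and let $\Lambda^*$ denote the exterior algebra.

\begin{athm}[{\cite[Theorem A]{PW}}]
\label{athm:pure}
If $S$ has infinite type, then $\Lambda^*(\bigoplus_\fc \bZ)$ embeds, as a graded abelian group, in both $H_*(\PMapcbar{S})$ and $H_*(\cT(S))$. In particular, both contain $\bigoplus_\fc \bZ$ in each positive degree.
\end{athm}

Two points of a space are \emph{similar} if they have open neighbourhoods that are homeomorphic as based spaces. A point similar to no other is \emph{topologically distinguished}. The one-point compactification of the disjoint union of a sequence of copies of a space $E$ is denoted by $\Upsilon^+(E)$.

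\begin{athm}[{\cite[Theorem B]{PW}}]
\label{athm:full}
Suppose that $S$ has finite genus, finitely many boundary components and end space $E_1 \sqcup \Upsilon^+(E_2)$. Suppose also that some topologically distinguished point $x$ of $E_2$ is similar to no point of $E_1$. Then $\Lambda^*(\bigoplus_\fc \bZ)$ embeds, as a graded abelian group, in $H_*(\Map(S))$. In particular, $H_i(\Map(S))$ is uncountable for each $i \geq 1$.
\end{athm}

The observation of \cite{PW} about torsion in genus two is independent of these theorems, and we do not revisit it.

\subsection*{Detecting infinite twists.}

Both theorems follow from a single criterion. Throughout, an \emph{annulus} is compact and $\bN = \{1,2,\ldots\}$.

\begin{defn}
A \emph{nest} in $S$ is a sequence $U_0, U_1, \ldots$ of connected subsurfaces, closed in $S$ and disjoint from $\partial S$, such that:
\begin{itemize}
\item each $\partial U_n$ is a single circle $\gamma_n$;
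\item $U_{n+1} \subset \Int U_n$ and $\bigcap_n U_n = \varnothing$;
\item $S \sm \Int U_0$ is not a disc, and no $U_n \sm \Int U_{n+1}$ is an annulus.
\end{itemize}
Any compact set misses $U_n$ for large $n$, so a nest determines a homomorphism
\[
T \colon \bZ^\bN \longrightarrow \Map(S), \qquad T(k) = \prod_{n \geq 1} (T_{\gamma_n})^{k_n}.
\]
A subgroup $G \leq \Map(S)$ is \emph{adapted} to the nest if it contains the image of $T$ and, for each $U = U_n$ and each homeomorphism $g$ representing an element of $G$:
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $g(U)$ meets $U$;
\item\label{N2} if $g(U) \subset \Int U$, then $U \sm \Int g(U)$ is an annulus.
\end{enumerate}
\end{defn}

Let $\ell^\infty \subset \bR^\bN$ be the subspace of bounded sequences.

\begin{athm}
\label{athm:criterion}
Let $G \leq \Map(S)$ be adapted to a nest. There is a homomorphism $\Phi \colon G \to \bR^\bN/\ell^\infty$ such that, for each sequence $k$ of non-negative integers, $\Phi(T(k))$ is represented by a sequence whose $n$-th term lies in $[k_n/7 - 1, k_n]$. Moreover, the homomorphism
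\[
\iota \colon \bigoplus_{r \in (0,\infty)} \bZ e_r \longrightarrow G, \qquad e_r \longmapsto \prod_{n \geq 1} (T_{\gamma_n})^{\lfloor n^r \rfloor},
\]
induces an injection $\Lambda^*(\bigoplus_\fc \bZ) \hookrightarrow H_*(G)$.
\end{athm}

\subsection*{Outline.}

After some background in \S\ref{s:surfaces}, we prove the counting lemma in \S\ref{s:walls} and the estimates on twisting in \S\ref{s:twisting}. These are combined in \S\ref{s:criterion} to give Theorem~\ref{athm:criterion}. Theorems~\ref{athm:pure} and~\ref{athm:full} are deduced in \S\ref{s:pure} and \S\ref{s:full}.

\section{Surfaces and their mapping class groups}
\label{s:surfaces}

Surfaces are connected, oriented and second countable, and have compact boundary. The group $\Map(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms fixing $\partial S$ pointwise. It carries the quotient of the compact-open topology. We use the following standard facts.

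\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A non-compact surface $S$ is exhausted by compact connected subsurfaces $K_0 \subset \Int K_1 \subset \cdots$ containing $\partial S$, such that each component of $S \sm K_n$ is bounded by one circle. If $S$ has finite genus, then its end compactification is a compact surface \cite{AS,Richards}.
\item\label{S2} A surface of infinite type, or of finite type and negative Euler characteristic, is cut by a locally finite family of disjoint circles into pairs of pants, where punctures are allowed in place of cuffs \cite{AR}.
\item\label{S3} Two homotopic, non-contractible embeddings of a circle in the interior of a surface differ by a compactly-supported ambient isotopy \cite[Theorem 2.1]{Epstein}.
\item\label{S4} Let $\Map_*(S)$ be the mapping class group relative to an interior basepoint $*$. The forgetful map $\Map_*(S) \to \Map(S)$ is surjective. Its kernel consists of the classes that push $*$ around a loop, which are compactly supported. This is the Birman exact sequence \cite[\S 4.2]{FM}, whose proof does not depend on the type of $S$.
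\end{enumerate}

\begin{lem}
\label{lem:nest}
Every infinite-type surface contains a nest.
\end{lem}

\begin{proof}
Take an exhaustion as in \ref{S1}. Each $S \sm K_n$ has finitely many components, so we may inductively choose $U_n \subset U_{n-1}$ to be the closure of one that has infinite type. No $U_n$ is a punctured disc, so infinitely many of the surfaces $U_n \sm \Int U_{n+1}$ are not annuli. A suitable subsequence is therefore a nest.
\end{proof}

\section{Chains of walls}
\label{s:walls}

\begin{defn}
A \emph{wall} in a group $\Gamma$ is an ordered pair $W = (W^-,W^+)$ of disjoint subsets, its \emph{sides}, which need not cover $\Gamma$. Two walls \emph{cross} if each side of one meets each side of the other. We write $W < V$ if every point outside $W^+$ lies in $V^-$. This relation is transitive, because $V^-$ lies outside $V^+$.

Given a collection $\cW$ of walls and subsets $P,Q \subseteq \Gamma$, a \emph{chain from $P$ to $Q$} is a sequence $W_1 < \cdots < W_p$ in $\cW$ with $P \subseteq W_i^-$ and $Q \subseteq W_i^+$ for all $i$. Let $c(P,Q) \geq 0$ be the supremum of the lengths $p$ of such chains.
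\end{defn}

\begin{lem}
\label{lem:counting}
Suppose that $\cW$ is invariant under left multiplication, that no two of its walls cross and that $c(x,y)$ is finite for all $x,y \in \Gamma$. Then $\phi(g) = c(1,g) - c(g,1)$ satisfies
\[
\lvert \phi(gh) - \phi(g) - \phi(h) \rvert \leq 9 \qquad \text{for all } g,h \in \Gamma.
\]
\end{lem}

\begin{proof}
We first show that, for all $x,y,z \in \Gamma$,
\begin{equation}
\label{eq:tripod}
-2 \;\leq\; c(x,y) - c(x,\{y,z\}) - c(\{x,z\},y) \;\leq\; 1.
\end{equation}
In a chain from $x$ to $y$, once $z$ fails to lie in the positive side of a wall, it lies in the negative side of every later wall. So, after deleting at most one wall, the chain splits into a chain from $x$ to $\{y,z\}$ and a chain from $\{x,z\}$ to $y$. This is the upper bound.

For the lower bound, take chains $W_1 < \cdots < W_p$ from $x$ to $\{y,z\}$ and $V_1 < \cdots < V_q$ from $\{x,z\}$ to $y$. Each is a chain from $x$ to $y$, so we may assume that $p,q \geq 2$. We have
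\[
x \in W_p^- \cap V_1^-, \qquad z \in W_p^+ \cap V_1^-, \qquad y \in W_p^+ \cap V_1^+.
\]
Since $W_p$ and $V_1$ do not cross, $W_p^- \cap V_1^+$ is empty. A point outside $W_{p-1}^+$ therefore lies in $W_p^-$, hence outside $V_1^+$, hence in $V_2^-$. Thus $W_1 < \cdots < W_{p-1} < V_2 < \cdots < V_q$ is a chain from $x$ to $y$ of length $p+q-2$, which proves \eqref{eq:tripod}.

Now put $d(x,y) = c(x,y) - c(y,x)$ and $\psi_x = c(x,\{y,z\}) - c(\{y,z\},x)$, and define $\psi_y$ and $\psi_z$ by permuting the three points. By \eqref{eq:tripod}, the number $d(x,y)$ is within $3$ of $\psi_x - \psi_y$. Summing cyclically gives $\lvert d(x,y) + d(y,z) + d(z,x) \rvert \leq 9$. Take $(x,y,z) = (1,g,gh)$ and use the invariance of $c$.
\end{proof}

\section{Twisting about a geodesic}
\label{s:twisting}

Let $\Sigma = \bH/\pi$ be a complete hyperbolic surface without boundary, where $\bH$ is the upper half-plane. By a \emph{curve} we mean the geodesic representative of a simple loop that bounds neither a disc nor a once-punctured disc. Its length is denoted by $\ell(-)$, and its lifts to $\bH$ are called \emph{lines}. Because $\pi$ is discrete, distinct lines share no endpoint, and only finitely many curves of bounded length meet a given compact set.

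We recall Nielsen's description of the action on lines (see \cite[\S 8.2]{FM}). A lift $\tilde{g}$ of an orientation-preserving homeomorphism carries each line to within a bounded distance of a unique line, so it permutes the lines and their endpoints. This permutation intertwines $a \in \pi$ with $\tilde{g} a \tilde{g}^{-1} \in \pi$, and modulo $\pi$ it depends only on the mapping class. It also preserves the cyclic order of endpoints. This holds whatever the type of $\Sigma$: the cyclic order of three endpoints can be read off from a properly embedded tripod converging to them, and $\tilde{g}$ preserves orientation.

\begin{lem}
\label{lem:trace}
Suppose that the imaginary axis and the geodesic with endpoints $u < 0 < v$ are lines, covering curves of lengths $\ell$ and $\ell'$. Then $\sigma = \log(v/\lvert u \rvert)$ satisfies
\[
\cosh(\sigma/2) \leq \sinh(\ell/2) \sinh(\ell'/2).
\]
In particular $\lvert \sigma \rvert \leq \ell + \ell'$, and if $\ell = 1$ then $\ell' > 1$.
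\end{lem}

\begin{proof}
The stabilisers of the two lines in $\pi$ are generated by
\[
a = \begin{pmatrix} e^{\ell/2} & 0 \\ 0 & e^{-\ell/2} \end{pmatrix}
\qquad\text{and}\qquad
b = \begin{pmatrix} v & u \\ 1 & 1 \end{pmatrix}
\begin{pmatrix} e^{\ell'/2} & 0 \\ 0 & e^{-\ell'/2} \end{pmatrix}
\begin{pmatrix} v & u \\ 1 & 1 \end{pmatrix}^{-1}.
\]
Multiplying out, $b_{12}b_{21} = -4uv \sinh^2(\ell'/2)/(v-u)^2 = \sinh^2(\ell'/2)/\cosh^2(\sigma/2)$, and so
\[
\tr(aba^{-1}b^{-1}) = 2 - 4 b_{12}b_{21} \sinh^2(\ell/2) = 2 - 4\,\frac{\sinh^2(\ell/2)\sinh^2(\ell'/2)}{\cosh^2(\sigma/2)}.
\]
This is less than $2$, and $\pi$ has no elliptic elements, so it is at most $-2$. This gives the inequality. The two consequences follow from $\sinh s < \frac12 e^{s} < \cosh s$ and $\sinh(1/2) < 1$.
\end{proof}

\begin{defn}
A \emph{marking} $m$ is a $\pi$-orbit of pairs consisting of a line $L$ and two endpoints of other lines, one on each side of $L$. Its \emph{core} is the curve $\alpha$ covered by $L$. Move $L$ to the imaginary axis by an element of $\mathrm{PSL}_2(\bR)$, call the two points $u < 0 < v$, write $m = (L,u,v)$ and set
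\[
\tw(m) = \frac{\log(v/\lvert u \rvert)}{\ell(\alpha)}.
\]
This is well defined, since it is unchanged by $z \mapsto \lambda z$ for $\lambda > 0$ and by $z \mapsto -1/z$. The group $\Map(\Sigma)$ acts on curves and on markings, and for $x \in \Map(\Sigma)$ we put
\[
\ell_x(\alpha) = \ell(x^{-1}\alpha), \qquad t_m(x) = \tw(x^{-1}m).
\]
\end{defn}

We say that a function \emph{varies by at most $C$} on a set if any two of its values there differ by at most $C$.

\begin{lem}
\label{lem:twist}
Let $m$ be a marking with core $\alpha$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m'$ also has core $\alpha$, then $t_{m'} - t_m$ varies by at most $2$ on $\Map(\Sigma)$.
\item If a curve $\beta$ crosses $\alpha$, then $t_m$ varies by at most $6$ on $\{ x \mid \ell_x(\beta) \leq \ell_x(\alpha) \}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $m = (L,u,v)$ and $m' = (L,u',v')$, and let $a \colon z \mapsto e^{\ell(\alpha)}z$ generate the stabiliser of $L$. Then
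\[
\tw(m') - \tw(m) = \frac{\log(v'/v)}{\ell(\alpha)} - \frac{\log(u'/u)}{\ell(\alpha)}.
\]
The integer part of the first fraction is the number $j$ with $a^j v \leq v' < a^{j+1} v$. It is determined by the cyclic order and the action of $\pi$, so it does not change when $x^{-1}$ is applied to both markings. The same goes for the integer part $i$ of the second fraction. Hence $t_{m'} - t_m$ takes its values in $(j-i-1,j-i+1)$.

(b) Let $m'$ consist of a line over $\alpha$ and the two endpoints of a line over $\beta$ that crosses it. Then $x^{-1}m'$ arises in the same way from $x^{-1}\alpha$ and $x^{-1}\beta$, so Lemma~\ref{lem:trace} gives $\lvert t_{m'}(x) \rvert \leq 1 + \ell_x(\beta)/\ell_x(\alpha)$. Thus $t_{m'}$ varies by at most $4$ on the given set, and the claim follows from (a).
\end{proof}

\section{Proof of Theorem \ref{athm:criterion}}
\label{s:criterion}

Choose an interior basepoint $*$ outside $U_0$, and let $\Gamma \leq \Map_*(S)$ be the preimage of $G$. We regard each $T(k)$ as an element of $\Gamma$, supported in thin disjoint collars of the $\gamma_n$. By restriction, $\Gamma$ maps to the mapping class group of
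\[
\Sigma = S \sm (\partial S \cup \{*\}).
\]
No piece of $\Sigma$ cut out by the $\gamma_n$ is a disc, a once-punctured disc or an annulus. By \ref{S2}, the $\gamma_n$ are therefore among the cuffs of a pants decomposition. Give each pair of pants the hyperbolic metric with geodesic cuffs of length $1$ and cusps at the punctures, and glue. Only finitely many isometry types of pants occur, so the resulting metric on $\Sigma$ is complete.

Until the end of Lemma~\ref{lem:value} we fix $n \geq 1$, and write $\gamma = \gamma_n$ and $U = U_n$.

\begin{lem}
\label{lem:cross}
Any two distinct curves in the orbit $\Gamma\gamma$ cross.
\end{lem}

\begin{proof}
Otherwise some $g \in \Gamma$ takes $\gamma$ to a disjoint curve. By \ref{S3} we may represent $g$ by a homeomorphism for which $g(\gamma)$ is geodesic. As $U$ and $g(U)$ have disjoint boundary circles, they are disjoint, or they cover $S$, or one lies in the interior of the other. The first case is excluded by \ref{N1}, and the second because neither contains $*$. In the third, \ref{N2} applied to $g$ or $g^{-1}$ gives an annulus in $U \cup g(U) \subset \Sigma$ bounded by two distinct closed geodesics, which is impossible.
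\end{proof}

We next choose a marking $\mu = (L,u,v)$ with core $\gamma$. The lifts of all the $\gamma_i$ cut $\bH$ into regions. Each of the two regions adjacent to $L$ has another boundary line, and we take $u$ and $v$ to be endpoints of these lines. Let $a \colon z \mapsto e z$ generate the stabiliser of $L$. Replacing $v$ by some $a^i v$, we arrange that $t_\mu(1) \in [0,1)$.

Away from the lifted collars, one lift of $T(k)$ is the identity on the region to the left of $L$ and equals $a^{\pm k_n}$ on the region to the right. The sign depends on the handedness of the twist, and the opposite choice would only negate the function $\phi_n$ below. So we may assume that $T(k)^{-1}\mu = (L,u,a^{k_n}v)$, which gives
\begin{equation}
\label{eq:shift}
t_\mu(T(k)x) = t_\mu(x) + k_n \qquad \text{for all } x \in \Gamma.
\end{equation}

Let $\cW$ be the collection of walls
\[
W_m = \bigl( \{ x \in \Gamma \mid t_m(x) < -3 \},\; \{ x \in \Gamma \mid t_m(x) > 3 \} \bigr), \qquad m \in \Gamma\mu,
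\]
and call the core of $m$ the core of $W_m$. Since $t_{gm}(gx) = t_m(x)$, we have $gW_m = W_{gm}$, and each of these functions $t_m$ takes a value in $[0,1)$. Lemmas~\ref{lem:twist}(b) and~\ref{lem:cross} give the key property:
\begin{equation}
\label{eq:key}
\parbox{0.82\textwidth}{If $W_m$ has core $\alpha$ and $\beta \in \Gamma\gamma$ is different from $\alpha$, then the set $\{ x \in \Gamma \mid \ell_x(\beta) \leq \ell_x(\alpha) \}$ misses one side of $W_m$.}
\end{equation}

\begin{lem}
\label{lem:hypotheses}
The collection $\cW$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No two of its walls cross.
\item If the walls in a chain of length $p \geq 1$ from $x$ to $y$ all have the same core as a marking $m$, then $p \leq t_m(y) - t_m(x)$.
\item The number $c(x,y)$ is finite for all $x,y \in \Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose first that $W_m$ and $W_{m'}$ have distinct cores $\alpha$ and $\beta$. By \eqref{eq:key}, one side of $W_m$ lies in $\{ x \mid \ell_x(\beta) > \ell_x(\alpha) \}$ and one side of $W_{m'}$ lies in $\{ x \mid \ell_x(\alpha) > \ell_x(\beta) \}$. These two sides are disjoint. If the cores are equal and the walls cross, then $t_{m'} - t_m$ takes values both above $6$ and below $-6$, contradicting Lemma~\ref{lem:twist}(a).

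(b) Let the chain be $W_{m_1} < \cdots < W_{m_p}$. For $i < p$, choose $z$ with $t_{m_i}(z) \in [0,1)$. Then $z \notin W_{m_i}^+$, so $t_{m_{i+1}}(z) < -3$. By Lemma~\ref{lem:twist}(a), it follows that $t_{m_i} - t_{m_{i+1}} > 1$ everywhere. Hence $t_{m_1}(y) \geq t_{m_p}(y) + p - 1 > p + 2$, while $t_{m_1}(x) < -3$. Applying Lemma~\ref{lem:twist}(a) again gives $t_m(y) - t_m(x) > p + 3$.

(c) Suppose that a wall with core $\alpha \neq \gamma$ has $x$ and $y$ in opposite sides. By \eqref{eq:key}, either $\ell_x(\alpha) < \ell_x(\gamma)$ or $\ell_y(\alpha) < \ell_y(\gamma)$. In the first case, $x^{-1}\alpha$ crosses the curve $x^{-1}\gamma$ and is shorter than it, which leaves finitely many possibilities for $\alpha$. The second case is the same. So only finitely many cores occur in chains from $x$ to $y$, and (b) bounds the number of walls with each core.
\end{proof}

Lemma~\ref{lem:counting} now provides a function $\phi_n \colon \Gamma \to \bZ$, given by $\phi_n(g) = c(1,g) - c(g,1)$.

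\begin{lem}
\label{lem:value}
If $g \in \Gamma$ fixes $\gamma$ and $t_\mu(g) = t_\mu(1) + s$ with $s \geq 0$, then $s/7 - 1 \leq \phi_n(g) \leq s$.
\end{lem}

\begin{proof}
We have $\ell_1(\gamma) = \ell_g(\gamma) = 1$. Every other $\alpha \in \Gamma\gamma$ has $\ell_1(\alpha) > 1$ and $\ell_g(\alpha) > 1$, by Lemmas~\ref{lem:cross} and~\ref{lem:trace}. By \eqref{eq:key}, a wall with $1$ and $g$ in opposite sides must therefore have core $\gamma$. Lemma~\ref{lem:hypotheses}(b) gives $c(g,1) = 0$ and $c(1,g) \leq s$. On the other hand, \eqref{eq:shift} shows that
\[
(T_\gamma)^{7i-3}\, W_\mu = \bigl( \{ t_\mu < 7i-6 \},\; \{ t_\mu > 7i \} \bigr).
\]
For the integers $1 \leq i < s/7$, these walls form a chain from $1$ to $g$. Hence $c(1,g) \geq s/7 - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{athm:criterion}]
The bound in Lemma~\ref{lem:counting} does not depend on $n$, so $g \mapsto (\phi_n(g))_{n}$ defines a homomorphism $\Gamma \to \bR^\bN/\ell^\infty$. Let $g$ lie in the kernel of $\Gamma \to G$. By \ref{S4}, for all large $n$ it is the identity on $U_{n-1}$. It then has a lift that is the identity on the two regions used to define the $n$-th marking $\mu$, so it fixes this marking. Lemma~\ref{lem:value} gives $\lvert \phi_n(g) \rvert \leq 1$ for these $n$. Thus the homomorphism descends to
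\[
\Phi \colon G \longrightarrow \bR^\bN/\ell^\infty.
\]
The estimate for $\Phi(T(k))$ follows from \eqref{eq:shift} and Lemma~\ref{lem:value}.

In particular, $\Phi\iota(e_r)$ is represented by a sequence lying between $n^r/7 - 2$ and $n^r$. A non-trivial real linear combination of such sequences is unbounded, since the term with the largest $r$ dominates. So the vectors $\Phi\iota(e_r)$ are linearly independent. Composing $\Phi$ with suitable linear functionals, we obtain classes $\lambda_r \in \mathrm{Hom}(G,\bR) = H^1(G;\bR)$ with $\lambda_r(\iota(e_s)) = \delta_{rs}$.

The homology of the free abelian group $\bigoplus_r \bZ e_r$ is its exterior algebra, with basis the products $e_{r_1} \wedge \cdots \wedge e_{r_i}$ for $r_1 < \cdots < r_i$. The cup products $\lambda_{r_1} \cup \cdots \cup \lambda_{r_i}$ pull back along $\iota$ to classes that are dual to this basis, up to sign. Hence $\iota_*$ is injective.
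\end{proof}

\section{Proof of Theorem \ref{athm:pure}}
\label{s:pure}

Choose a nest in $S$ using Lemma~\ref{lem:nest}. By Theorem~\ref{athm:criterion}, it suffices to prove the following.

\begin{lem}
The groups $\PMapcbar{S}$ and $\cT(S)$ are adapted to every nest in $S$.
\end{lem}

\begin{proof}
Each $T(k)$ is a limit of finite products of twists about separating circles, and on any given loop it agrees with such a product. So it lies in both groups. Fix $U = U_n$, which is non-compact, and let $\gamma = \partial U$. Whenever $g(U) \subset \Int U$, write $R = U \sm \Int g(U)$. This is a connected surface with two boundary circles.

Suppose that $g$ represents an element of $\PMapcbar{S}$. The mapping classes that send $\gamma$ to an oriented loop homotopic to $g(\gamma)$ form an open set, which therefore contains a compactly-supported class. By \ref{S3}, this class has a compactly-supported representative $h$ that agrees with $g$ on $\gamma$, so that $h(U) = g(U)$. Since $h$ fixes some point of $U$, we obtain \ref{N1}. For \ref{N2}, choose a compact subsurface $K$ containing a neighbourhood of $\gamma$ and of the support of $h$. Then $R \subset K$ and $\chi(R) = \chi(U \cap K) - \chi(h(U \cap K)) = 0$, so $R$ is an annulus.

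Suppose instead that $g$ acts trivially on $H_1(S)$. Let $\alpha$ be a loop, and let $\beta$ be a loop or a properly embedded copy of $\bR$. Then $\alpha$ and $g(\alpha)$ have the same algebraic intersection number with $\beta$. By the definition of a nest, $U$ has a handle or at least two ends, so it contains such a pair $\alpha,\beta$ with non-zero intersection number. Hence $g(\alpha)$ meets $\beta$, which gives \ref{N1}. For \ref{N2}, note that $g(R) \subset g(U)$ misses $\Int R$, so the same argument shows that $R$ has no handle. If $R$ were non-compact, a proper copy of $\bR$ in $\Int U$ running from an end of $R$ to an end of $g(U)$ would have intersection number $\pm 1$ with $g(\gamma)$ and $0$ with $\gamma$. So $R$ is compact and planar, and is therefore an annulus.
\end{proof}

\section{Filling in ends}
\label{s:full}

\begin{lem}
\label{lem:finite-type}
Let $(U_n)$ be a nest in $S$ such that each $S \sm \Int U_n$ has finite type. Then $\Map(S)$ is adapted to it.
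\end{lem}

\begin{proof}
Each $U = U_n$ has infinitely many handles or infinitely many ends, so $g(U)$ cannot lie in $S \sm U$. This is \ref{N1}. If $g(U) \subset \Int U$, then $R = U \sm \Int g(U)$ has finite type and
\[
\chi(R) = \chi(g(S \sm \Int U)) - \chi(S \sm \Int U) = 0.
\]
As $R$ is connected and has two boundary circles, it is an annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{athm:full}]
By \ref{S1}, the end compactification $F$ of $S$ is a compact surface. Let $x_i$ be the copy of $x$ in the $i$-th copy of $E_2$, and let $\infty$ be the compactifying point of $\Upsilon^+(E_2)$, so that $x_i \to \infty$. By hypothesis, the ends similar to $x_1$ are the $x_i$ and possibly $\infty$. The closure of this set is
\[
X = \{ x_1, x_2, \ldots \} \cup \{\infty\},
\]
which is therefore preserved by every homeomorphism of the end space. Homeomorphisms and isotopies of $S$ are proper, so they extend to $F$, and the extensions preserve $X$. Writing $S_0 = F \sm X$, we obtain a homomorphism
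\[
\rho \colon \Map(S) \longrightarrow \Map(S_0).
\]

Take an exhaustion $(K_n)$ of $S$ as in \ref{S1}, and let $B_n$ be the closure in $F$ of the component of $S \sm K_n$ that leads to the end $\infty$. The $B_n$ are nested neighbourhoods of $\infty$ with intersection $\{\infty\}$, and each is bounded by a circle $\gamma_n \subset S$. After passing to a subsequence, $F \sm B_0$ and each $B_n \sm B_{n+1}$ contain a point of $X$. Then the surfaces $U_n = B_n \sm X$ form a nest in $S_0$. Only finitely many $x_i$ lie outside $B_n$, so $\Map(S_0)$ is adapted to this nest by Lemma~\ref{lem:finite-type}.

Theorem~\ref{athm:criterion} gives a homomorphism $\iota \colon \bigoplus_\fc \bZ \to \Map(S_0)$ that is injective on homology. The circles $\gamma_n$ form a locally finite family in $S$, so the same products of twists define a homomorphism $\tilde{\iota} \colon \bigoplus_\fc \bZ \to \Map(S)$ with $\rho\tilde{\iota} = \iota$. It follows that $\tilde{\iota}_* \colon \Lambda^*(\bigoplus_\fc \bZ) \to H_*(\Map(S))$ is injective.
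\end{proof}

\begin{rem}
Lemma~\ref{lem:finite-type} applies to any nest in the Loch Ness monster surface, since there each $S \sm \Int U_n$ is compact. So the conclusion of Theorem~\ref{athm:full} holds for this surface too, as was also shown in \cite{PW}.
\end{rem}

\end{document}
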